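\documentclass[aps,prd,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\HL}{\mathcal{H}_\Lambda}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{Exact $SU(2N_F)$ symmetry of low-mode truncated QCD and its range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hidden $SU(2N_F)$ symmetry that mixes left- and right-handed quarks has been proposed for QCD without exact zero modes. Its constant generators, however, do not leave the Dirac action invariant. Here we determine when such a symmetry exists. If all modes with $|\lambda|\le\Lambda$ are removed, the massless quark action and measure have an exact gauge- and Lorentz-covariant $SU(2N_F)$ symmetry in every gauge field, of range at most $2/\Lambda$. Conversely, we derive from the index theorem that in every gauge field a linear symmetry of range $\ell$ that exchanges the chiralities requires the removal of at least of order $N_cV/\ell^4$ modes. Removal of the exact zero modes is therefore not enough, unless they have a finite density. For free quarks the two bounds agree up to a constant factor. The generators can decay as $e^{-\omega(r)}$ for all gauge fields if and only if $\int^\infty dr\,\omega(r)/r^2$ converges. We obtain exact $SU(2N_F)\times SU(2N_F)$ identities for connected correlators of quasi-local meson operators. At $N_F=2$ they give a $J=1$ 16-plet with the quantum numbers seen on the lattice.
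\end{abstract}

\maketitle

\section{Introduction}

Lattice simulations with two flavors show a large degeneracy of hadrons when the lowest eigenmodes of the Dirac operator are deleted from the valence quark propagators \cite{DGL,DGP}. The masses of the $J=1$ mesons $\rho,\rho',\omega,\omega',a_1,b_1,h_1$, and with less certainty that of $f_1$, come together. Chiral and $U(1)_A$ symmetries account for only a part of this pattern. The full pattern was assigned to a group $SU(2N_F)$ generated by flavor and by the chiralspin matrices $\gamma_4$, $i\gamma_5\gamma_4$, $\gamma_5$ \cite{G14,GP}. Cohen examined the obstacles to joining its singlet and its 15-plet in a still larger group \cite{Cohen}.

In Ref.~\cite{G15} Glozman argued that this $SU(2N_F)$ is a classical symmetry of Euclidean QCD once the exact zero modes are left out, and that it is even space-local. Assuming that the anomaly resides in the near-zero modes, he concluded that truncation restores it. From the space-local invariance he inferred a $SU(2N_F)\times SU(2N_F)$ symmetry of mesons.

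Later work has not established an exact symmetry. Lang showed that a gap in the Dirac spectrum restores the axial symmetries of meson correlators, whereas the chiralspin relations need further assumptions about the high modes \cite{Lang}. The same holds for baryons \cite{CGL}. Shifman gave a quasiclassical argument for an emergent $U(2N_F)$ flavor group \cite{Shifman}. Similar degeneracies were found above the chiral crossover \cite{Rohr,Chiu}, where the symmetry is now regarded as approximate \cite{Grev}.

The closest exact result known to us is due to Catillo \cite{Catillo}. He built $SU(2)$ extensions of $U(1)_A$ from parity or time reversal, which leave the massless action invariant in reflection-symmetric gauge fields. These fields have zero topological charge, and the transformations connect a point with its mirror image, however distant. It has remained unclear whether an extension exists that works in all gauge fields and acts over a finite distance.

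Here we answer this question. After showing why the constant generators fail, we construct for any cut $\Lambda>0$ an exact $SU(2N_F)$ symmetry of range $\ell\le 2/\Lambda$. It holds in every gauge field, topological sector and volume, with no assumption about the anomaly. We then prove that on a torus of side $L$, with $n$ modes per flavor removed, any unitary symmetry that exchanges the chiralities has
\begin{equation}
\ell\ \ge\ \frac{L}{5\pi\,[\,1+(2n/N_c)^{1/4}\,]}\,,
\label{main}
\end{equation}
again in every gauge field. A hidden $SU(2N_F)$ of finite range thus requires the removal of a finite density of modes. Finally we find the fastest possible decay of the generators and derive the $SU(2N_F)\times SU(2N_F)$ identities for mesons.

\section{Constant chiralspin rotations and the truncated action}
\label{setup}

Consider $N_F$ massless flavors in a smooth $SU(N_c)$ gauge field on a Euclidean torus with sides $L_\mu$ and volume $V$. The quarks may be periodic or antiperiodic. The operator $H=i\gamma_\mu D_\mu$ is self-adjoint and anticommutes with $\gamma_5$. We write $P_\pm=(1\pm\gamma_5)/2$.

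Let $\HL$ be the closed span of the eigenmodes of $H$ with $|\lambda|>\Lambda$, where $\Lambda\ge0$. The removed modes span $n=n_++n_-$ dimensions per flavor, $n_\pm$ of them with $\gamma_5=\pm1$. Nonzero modes contribute equally to $n_+$ and $n_-$, so $n_+-n_-=Q$ is the index of the Dirac operator. The truncated action is
\begin{equation}
I=-i\int d^4x\,\bar\Psi H\Psi ,
\end{equation}
with both fields expanded in the modes of $\HL$. The case $\Lambda=0$ is the theory without exact zero modes.

Let $K$ and $K'$ be bounded operators on the full space of spinor fields, each mapping $\HL$ one-to-one onto itself. The transformation $\Psi\to K\Psi$, $\bar\Psi\to\bar\Psi K'^{-1}$, with the inverse taken on $\HL$, is a symmetry precisely when
\begin{equation}
HK=K'H\quad\text{on }\HL .
\label{sym}
\end{equation}
A Gaussian action has very many such symmetries, most of them completely nonlocal, so the question has content only together with a measure of locality. We define the {\it range} of an operator by
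\begin{equation}
\ell(K)=\sup_{|\nabla f|\le1}\|[K,f]\| ,
\label{range}
\end{equation}
where $f$ runs over smooth real functions of $x$ and $\|\cdot\|$ is the operator norm. A translation by a distance $d$ has range $d$. A constant or $x$-dependent matrix has range zero. A kernel with uniformly bounded first absolute moments has a finite range.

The argument of Ref.~\cite{G15} replaces $H$ by its eigenvalues $\lambda_m$ and then uses $(U\Psi_k)^\dagger U\Psi_m=\Psi_k^\dagger\Psi_m$. This identity holds for any unitary matrix $U$. But $\lambda_m$ can stand for $H$ after the rotation only if $U\Psi_m$ is an eigenmode with the same eigenvalue. The generator $\gamma_4$ does not commute with $H$. Even
\begin{equation}
[\gamma_4,H^2]=-2\gamma_k[D_4,D_k]
\end{equation}
vanishes only in the absence of a chromo-electric field.

Can the average over gauge fields restore the constant generators? The truncated propagator is
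\begin{equation}
\langle\Psi\bar\Psi\rangle=iS,\qquad S=s(H),
\label{prop}
\end{equation}
where $s(\lambda)=\theta(|\lambda|-\Lambda)/\lambda$, multiplied by a real, even, rapidly decreasing ultraviolet regulator. Since $S$ is hermitian, the correlator of $\bar u\Gamma d(x)$ with $\bar d\Gamma u(0)$ is
\begin{equation}
C_\Gamma(x)=\big\langle\tr[\Gamma S(x,0)\Gamma S(x,0)^\dagger]\big\rangle .
\label{corr}
\end{equation}
In this section the gauge fields are averaged with a nonnegative weight. Under the usual chiralspin rotations, $\Psi\to U\Psi$ and $\bar\Psi\to\bar\Psi\gamma_4U^\dagger\gamma_4$ \cite{Lang,Rohr}, the bilinears with $\Gamma=1$ and $\Gamma=\gamma_4\gamma_5$ lie in one triplet. Because $\gamma_5$ commutes with $S\gamma_4$, we have $C_{\gamma_4\gamma_5}=C_{\gamma_4}$. The symmetry therefore demands $C_{\gamma_4}=C_1$.

Now $S$ anticommutes with $\gamma_5$, so $S(x,0)=S_v+S_a$, where $S_v$ is a combination of the $\gamma_\nu$ and $S_a$ of the $\gamma_\nu\gamma_5$. The two parts are orthogonal in the trace inner product, and $\sum_\mu\gamma_\mu S\gamma_\mu=-2S_v+2S_a$. Hence $|\sum_\mu C_{\gamma_\mu}(x)|\le2C_1(x)$. Suppose that the ensemble and its boundary conditions are invariant under the hypercubic rotations. Summing over any orbit of points $x$ we get
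\begin{equation}
\Big|\sum_x C_{\gamma_4}(x)\Big|\le\frac12\sum_x C_1(x).
\label{half}
\end{equation}
The triplet is split by at least a factor of two, at every distance and for every $\Lambda$.

Space-local invariance would include isospin rotations that depend on $\boldsymbol x$. It would force $C_1(x)=0$, and so $S(x,0)=0$, for all $\boldsymbol x\ne0$. Thus the constant generators do not give an exact symmetry, before or after the gauge average.

\section{Truncation of the low modes and exact $SU(2N_F)$ symmetry}
\label{exact}

Nonzero modes of opposite chirality are paired by the Dirac operator itself, as in supersymmetric quantum mechanics \cite{Witten}. This suggests replacing $\gamma_4$ by the sign of $H$. The transformation then depends on the gauge field, as do L\"uscher's lattice chiral symmetry and its extensions \cite{Luscher}. The sign function is singular at $\lambda=0$, but after truncation we are free to smooth it there. Such smoothed sign functions are a standard tool of index theory \cite{HR}.

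Let $\Lambda>0$ and let $\varphi$ be an even probability density supported in $[-\Lambda,\Lambda]$. Define
\begin{equation}
\varepsilon(\lambda)=2\int_0^\lambda d\mu\,\varphi(\mu),\qquad E=\varepsilon(H).
\end{equation}
The function $\varepsilon$ is odd and equals $\pm1$ for $|\lambda|>\Lambda$. So $E$ is hermitian, and
\begin{equation}
\{E,\gamma_5\}=0,\quad [E,H]=0,\quad E^2=1\ \text{on }\HL .
\label{alg}
\end{equation}
Split $g\in U(2N_F)$ into four $N_F\times N_F$ flavor blocks and put
\begin{align}
U(g)&=g_{++}P_++g_{+-}P_+E+g_{-+}P_-E+g_{--}P_-,\nonumber\\
U'(g)&=g_{++}P_-+g_{+-}P_-E+g_{-+}P_+E+g_{--}P_+ .
\label{U}
\end{align}
By (\ref{alg}), on $\HL$ the operators $P_+$, $P_+E$, $P_-E$, $P_-$ have the products and adjoints of the four $2\times2$ matrix units. Hence $U$ and $U'=EUE$ are unitary representations of $U(2N_F)$ on $\HL$. From $HP_\pm=P_\mp H$ we obtain
\begin{equation}
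HU(g)=U'(g)H ,
\end{equation}
which is condition (\ref{sym}). Block-diagonal $g$ give the ordinary chiral transformations, without any deformation. The new $SU(2)$ subgroup is generated by
\begin{equation}
\{E,\ i\gamma_5E,\ -\gamma_5\}.
\end{equation}
Since $E$ is a function of $H$, these generators are covariant under gauge transformations, translations and rotations. The operator identities hold equally on $\mathbb R^4$, where the rotations form the full $SO(4)$.

Next consider the measure. Both $U$ and $U'$ preserve each eigenspace of $H^2$ in $\HL$. This space is finite-dimensional, and $U'=EUE$ has the same determinant on it as $U$. The Jacobians of $\Psi$ and $\bar\Psi$ cancel eigenspace by eigenspace, and so for any cutoff on $|\lambda|$. The anomalous Jacobian of a global axial rotation \cite{Fujikawa} comes from the zero modes, which have been removed.

To bound the range, assume that $\hat\varphi(t)=\int d\mu\,\varphi(\mu)\cos t\mu$ is integrable. Fourier inversion gives, on the domain of $H$,
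\begin{equation}
E=\frac2\pi\int_0^\infty\frac{dt}{t}\,\hat\varphi(t)\sin tH .
\label{wave}
\end{equation}
For real $f$ with $|\nabla f|\le1$ the commutator $[H,f]=i\gamma_\mu\partial_\mu f$ has norm at most one, whatever the gauge field. From
\begin{equation}
[e^{itH},f]=i\int_0^tdt'\,e^{it'H}[H,f]e^{i(t-t')H}
\end{equation}
we get $\|[\sin tH,f]\|\le t$. Choose $\varphi(\mu)=(\Lambda-|\mu|)/\Lambda^2$ for $|\mu|\le\Lambda$. Then $\hat\varphi\ge0$, and
\begin{equation}
\ell(E)\le\frac2\pi\int_0^\infty dt\,\hat\varphi(t)=2\varphi(0)=\frac2\Lambda .
\label{upper}
\end{equation}
The commutator $[U(g),f]$ consists of the two chirality-changing blocks of $[E,f]$, multiplied by flavor matrices of norm at most one. The bound (\ref{upper}) therefore holds for all $U(g)$, and likewise for all $U'(g)$.

We conclude that {\it for $\Lambda>0$ the truncated action and measure are invariant under $U(2N_F)\supset SU(2N_F)$ in every gauge field, with a range at most $2/\Lambda$.}

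This $SU(2N_F)$ is also maximal in the following sense. If $K$ and $K'$ in (\ref{sym}) are unitary on $\HL$, then $K^\dagger H^2K=H^2$ there, so $K$ preserves each eigenspace of $H^2$. Suppose that at least one eigenvalue $\lambda>\Lambda$ is nondegenerate apart from flavor. The eigenspace of $H^2$ with eigenvalue $\lambda^2$ then has dimension $2N_F$. A compact simple Lie algebra of unitary symmetries that contains ours acts nontrivially, and hence faithfully, on this space. It must equal $su(2N_F)$.

\section{Index theorem and the number of modes that must be removed}
\label{index}

Could other generators avoid the truncation, or manage with the exact zero modes alone? We now drop every assumption on the form of the generators, and we allow the symmetry to be approximate.

Any $SU(2)$ whose diagonal subgroup acts as $e^{i\alpha\gamma_5}$ contains an element $w$ that sends $\alpha$ to $-\alpha$ by conjugation. It anticommutes with $\gamma_5$. We need only this element, and assume the following about its pair $K,K'$.

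(i) Both operators map $\HL$ onto itself, anticommute there with $\gamma_5$, and have there inverses of norm at most one. The operator $K$ preserves the domain of $H$, which is the first Sobolev space $W$.

(ii) For some $0\le\delta<1$ and some constant $C$,
\begin{equation}
\|(HK-K'H)v\|\le\delta\|Hv\|+C\|v\|
\label{approx}
\end{equation}
for all $v\in W\cap\HL$.

An exact symmetry has $\delta=C=0$. The norm condition in (i) holds for unitary transformations, and in other cases after multiplying $K$ and $K'$ by a common constant. Let $\ell$ be the larger of $\ell(K)$ and $\ell(K')$. We shall prove that
\begin{equation}
n\ge\frac{N_c}{2}\prod_{\mu=1}^4\Big\lfloor\frac{L_\mu}{b}\Big\rfloor
\quad\text{for every }\ b>\frac{5\pi\ell}{1-\delta}.
\label{lower}
\end{equation}
The proof couples the quarks to auxiliary instantons of size $b$, which an operator of much shorter range hardly notices. This device is due to Gromov and Lawson \cite{GL} and to Vafa and Witten \cite{VW}, who applied it to the Dirac operator. Here we apply it also to the symmetry transformation. Below, $C$ denotes finite constants whose values do not matter.

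{\it The auxiliary instantons.} The torus contains $k=\prod_\mu\lfloor L_\mu/b\rfloor$ disjoint open balls of diameter $b$. In polar coordinates around each center put
\begin{equation}
\nu(x)=\Big(\cos\frac{2\pi r}{b},\ \hat x\sin\frac{2\pi r}{b}\Big)\in S^4 ,
\end{equation}
and put $\nu=(-1,0)$ outside the balls. This map has degree $\pm k$, and its five components obey $|\nabla\nu_a|\le2\pi/b$. We smooth it at the boundaries of the balls, at an arbitrarily small cost in this bound.

Give the quarks an auxiliary index with four values, on which five anticommuting hermitian matrices $\xi_a$ with $\xi_a^2=1$ act. All previous operators act trivially on this index. The matrix
\begin{equation}
\Pi(x)=\tfrac12\big(1+\nu_a(x)\xi_a\big)
\end{equation}
is a projector of rank two. By (\ref{range}) its commutators with $K$ and $K'$ have norm at most $\frac52\cdot2\pi\ell/b$, up to the cost of smoothing. The inequality for $b$ is strict, so
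\begin{equation}
\|[K,\Pi]\|,\ \|[K',\Pi]\|\le\eta\quad\text{for some }\eta<1-\delta .
\label{eta}
\end{equation}

On fields in the image of $\Pi$ define
\begin{align}
\DD&=\Pi P_-HP_+\Pi,\nonumber\\
X&=\Pi P_-KP_+\Pi,\qquad Y=\Pi P_+K'P_-\Pi .
\end{align}
The operators $\DD$ and $X$ take positive to negative chirality, and $Y$ does the reverse. The image of $\Pi$ is the pullback of the one-instanton bundle on $S^4$, and $\DD$ is the chiral Dirac operator coupled to it and to color. Reflecting one component of $\nu$ if necessary, we obtain from the Atiyah-Singer theorem \cite{AS}
\begin{equation}
\ind\DD=-\ind\DD^\dagger=N_F(2Q+N_ck).
\label{AS}
\end{equation}

{\it The kernel of $X$ and the cokernel of $Y$.} Let $v=\Pi P_+v$ lie in $\HL$. Then $Kv$ has negative chirality and $Xv=Kv-[K,\Pi]v$, so
\begin{equation}
\|Xv\|\ge(1-\eta)\|v\| .
\label{below}
\end{equation}
For a field of positive chirality, membership in $\HL$ amounts to $4N_Fn_+$ linear conditions. Hence $\dim\ker X\le4N_Fn_+$.

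In the same way $Y$ obeys (\ref{below}) for $v=\Pi P_-v$ in $\HL$. For $Y^\dagger$ take $v=\Pi P_+v$ in $\HL$ and write $v=K'u$, where $u\in\HL$ has negative chirality and $\|u\|\le\|v\|$. Then $(u,P_-K'^\dagger v)=\|v\|^2$, which gives $\|P_-K'^\dagger v\|\ge\|v\|$. With (\ref{eta}), $Y^\dagger$ obeys (\ref{below}) too. So $Y$ is a Fredholm operator, and
\begin{equation}
\dim\ker X\le4N_Fn_+,\qquad\dim\ker Y^\dagger\le4N_Fn_+ .
\label{kernels}
\end{equation}

{\it Comparison of indices.} Put $R=\DD^\dagger X-Y\DD$. For $v=\Pi P_+v$ in $W$, commuting the middle $\Pi$ through $H$ gives
\begin{align}
Rv={}&\Pi P_+(HK-K'H)v\nonumber\\
&+\Pi P_+\big([H,\Pi]P_-K+K'[H,\Pi]\big)v .
\end{align}
The operator $[H,\Pi]$ is bounded, which also implies $\|Hv\|\le\|\DD v\|+C\|v\|$. Inequality (\ref{approx}) extends to all of $W$ with a larger $C$, since only finitely many modes were removed. Therefore
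\begin{equation}
\|Rv\|\le\delta\|\DD v\|+C\|v\| .
\end{equation}
Consider the continuous family $T_t=Y\DD+tR$, $0\le t\le1$, of bounded operators from $W$ to $L^2$. The condition $\DD v\in\HL$ defines a closed subspace of finite codimension, on which
\begin{equation}
\|T_tv\|\ge(1-\eta-\delta)\|\DD v\|-C\|v\| .
\end{equation}
As $\DD$ is elliptic, $\|v\|_W\le C(\|T_tv\|+\|v\|)$ on this subspace. The embedding of $W$ in $L^2$ is compact, so every $T_t$ has a closed range and a finite-dimensional kernel. The index is constant along such a family \cite{Kato}. Hence $T_1=\DD^\dagger X$ is Fredholm with the index of $T_0=Y\DD$.

By (i) and the closed graph theorem, $X$ is bounded on $W$. Since $\DD^\dagger$ and $\DD^\dagger X$ are Fredholm, $X$ is Fredholm on $W$. Additivity of the index and (\ref{kernels}) now give
\begin{equation}
2\ind\DD=\ind X-\ind Y\le8N_Fn_+ .
\end{equation}
Inserting (\ref{AS}) and $Q=n_+-n_-$ we find $N_ck\le2(n_++n_-)$. This is (\ref{lower}).

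For equal sides $L$, take $b=L/j$ with $j=\lfloor(2n/N_c)^{1/4}\rfloor+1$. Then $n<N_cj^4/2$, so this $b$ cannot exceed $5\pi\ell/(1-\delta)$. We obtain (\ref{main}), with an additional factor $1-\delta$ on the right for an approximate symmetry.

We conclude that {\it if $n/V\to0$, the range of any transformation obeying (i) and (ii) at fixed $\delta$ diverges in the thermodynamic limit, for every sequence of gauge fields.} In a $Q=0$ field without zero modes, the setting of Ref.~\cite{G15}, an exact symmetry has $\ell\ge L/5\pi$. If $n$ is of order $\sqrt V$, the typical number of exact zero modes, the range grows at least as $V^{1/8}$. Constant and space-local matrices have $\ell=0$ and are excluded for every finite $n$.

For free quarks $n\simeq N_cV\Lambda^4/8\pi^2$ at large $L$. Equations (\ref{main}) and (\ref{upper}) then confine the smallest possible range to
\begin{equation}
0.15/\Lambda\le\ell\le2/\Lambda .
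\end{equation}
As statements about all gauge fields, both bounds are thus optimal up to a constant factor.

\section{Long-distance behavior of the generators}
\label{tails}

The range does not fix the tail of a kernel. In this section we set $\Lambda=1$. Let $\omega(r)\ge0$ be continuous and nondecreasing for $r\ge1$, with $\omega(r)/\ln r\to\infty$. We say that $K$ decays as $e^{-\omega}$ if
\begin{equation}
\|\chi_1K\chi_2\|\le Ce^{-\omega(r)}
\label{decay}
\end{equation}
for the characteristic functions $\chi_1,\chi_2$ of any two sets at distance at least $r\ge1$. The relevant condition turns out to be
\begin{equation}
\int_1^\infty\frac{dr}{r^2}\,\omega(r)<\infty .
\label{ingham}
\end{equation}

Suppose first that (\ref{ingham}) holds. We choose $\varphi$ by Ingham's construction \cite{Ingham}. Put $\tilde\omega=\omega+\ln r$, and let $r_j$ be the smallest $r\ge1$ with $\tilde\omega(r)\ge j$. Then $\sum_{j\ge1}1/r_j\le\int_1^\infty dr\,\tilde\omega/r^2$ is finite. Choose $j_0$ with $\sum_{j\ge j_0}3/r_j\le1$. The convolution of the uniform densities on $[-3/r_j,3/r_j]$, $j\ge j_0$, is supported in $[-1,1]$ and has
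\begin{equation}
\hat\varphi(t)=\prod_{j\ge j_0}\frac{\sin(3t/r_j)}{3t/r_j}.
\end{equation}
For $t\ge1$ each factor with $j\le\tilde\omega(t)$ has modulus at most $1/3$. Hence $|\hat\varphi(t)|\le e^{j_0-\omega(t)}/t$.

In any gauge field the evolution $e^{itH}$ propagates with unit speed, so $\chi_1\sin(tH)\chi_2=0$ for $|t|<r$ \cite{CGT}. Only $t\ge r$ contributes in (\ref{wave}), and
\begin{equation}
\|\chi_1E\chi_2\|\le\frac2\pi\,e^{j_0}e^{-\omega(r)} .
\end{equation}
The constant is independent of the gauge field and the volume. By (\ref{U}) all $U(g)$ and $U'(g)$ decay in the same way.

Suppose now that (\ref{ingham}) fails. It suffices to exclude a symmetry for the vanishing gauge field on $\mathbb R^4$, where covariant operators are translation invariant. Let $K,K'$ represent $w$ and decay as $e^{-\omega}$. Since $w^2$ acts as $e^{i\pi\gamma_5}=-1$, the three operators
\begin{equation}
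HK-K'H,\qquad\{\gamma_5,K\},\qquad K^2+1
\label{three}
\end{equation}
vanish at momenta $|p|>1$.

Apply one of them to a smooth spinor $u$ supported in the unit ball, and call the result $h$. For large $r$ the $L^2$ norm of $h$ outside radius $r$ is at most $Ce^{-\omega(r/3)}$. To see this, use (\ref{decay}) together with $HKu=i\gamma_\mu K\partial_\mu u$, and for $K^2u$ split the intermediate position at radius $r/2$. The Schwarz inequality on dyadic shells then gives
\begin{equation}
\int_{|x|>r}d^4x\,|h|\le Ce^{-\omega(r/3)/2}.
\label{L1}
\end{equation}
The same estimate makes $Ku$ and $K'u$ integrable, so the matrices $K(p)$ and $K'(p)$ are continuous.

We use Levinson's theorem \cite{Koosis}. It states that $F\in L^1(\mathbb R)$ is zero if its Fourier transform vanishes on an interval and
\begin{equation}
\int_1^\infty\frac{dr}{r^2}\,\ln\frac1{\int_r^\infty|F|}=\infty .
\end{equation}
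Take for $F(x_4)$ a component of the spatial Fourier transform of $h$ at fixed $\boldsymbol p$. Its transform vanishes for $|p_4|>1$, and the integral diverges by (\ref{L1}). Hence $h=0$, and the operators (\ref{three}) vanish at all momenta.

Let $p\to0$ along the $\mu$ axis in the first of them. This gives $K'(0)=\gamma_\mu K(0)\gamma_\mu$ for each $\mu$, with no summation. So $K(0)$ commutes with every $\gamma_\mu\gamma_\nu$, and therefore with $\gamma_5$. The second relation now gives $K(0)=0$, which contradicts the third.

We conclude that {\it a covariant $SU(2N_F)$ extension of the chiral group that decays as $e^{-\omega}$ exists for all gauge fields if and only if (\ref{ingham}) holds.} A tail $e^{-r/\ln^2r}$ can be achieved. An exponential tail cannot, and neither can $e^{-r/\ln r}$.

\section{$SU(2N_F)\times SU(2N_F)$ symmetry in mesons and its baryon analog}
\label{hadrons}

The multiplets are most easily read off from the Dirac spinors
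\begin{equation}
\Phi^\pm=(1+E)P_\pm\Psi,\qquad\bar\Phi_\pm=\bar\Psi P_\mp(1+E).
\end{equation}
They are quasi-local in the sense of the previous sections, and they contain the original field, $P_\pm\Phi^\pm=P_\pm\Psi$. Combine the label $\pm$ and flavor into one index $\alpha=1,\dots,2N_F$. Since $(1+E)E=1+E$ on $\HL$, transformation (\ref{U}) is simply $\Phi\to g\Phi$. Chirality has become part of a flavor index, which is an exact counterpart of the picture of Ref.~\cite{Shifman}.

We have $P_\pm SP_\pm=0$ and $[E,S]=0$. On $\HL$ also $(1+E)P_\pm(1+E)=1+E$. Therefore
\begin{equation}
\langle\Phi^\alpha(x)\bar\Phi_\beta(y)\rangle=i\delta^\alpha_\beta\,G(x,y),\qquad G=(1+E)S,
\label{G}
\end{equation}
in each gauge field. For the color singlets $M^\alpha_\beta=\bar\Phi_\beta\Gamma\Phi^\alpha$, Wick's theorem gives
\begin{align}
\langle M^\alpha_\beta(x)M^\kappa_\sigma(y)\rangle
={}&\delta^\alpha_\sigma\delta^\kappa_\beta\,\big\langle\tr[\Gamma G(x,y)\Gamma G(y,x)]\big\rangle\nonumber\\
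&-\delta^\alpha_\beta\delta^\kappa_\sigma\,\big\langle\tr[\Gamma G(x,x)]\tr[\Gamma G(y,y)]\big\rangle .
\label{meson}
\end{align}
The gauge fields may have any weight, including the untruncated sea-quark determinant used in the simulations.

The connected term is invariant under $M(x)\to gM(x)h^\dagger$, $M(y)\to hM(y)g^\dagger$, with independent $g,h\in U(2N_F)$. The two factors act on the two quark lines, and no space-local invariance is needed. {\it All $4N_F^2$ mesons with a given $\Gamma$ have the same connected correlator at every separation.} The disconnected term contributes only to the singlet of the diagonal subgroup.

Let $\Gamma_x$ denote $\Gamma$ times the delta function at $x$. Expanding $(1+E)\Gamma_x(1+E)$ shows that the multiplet is spanned by the operators $\bar\Psi O\Psi$, with any flavor matrix and with the following four kernels $O$:
\begin{center}
\begin{tabular}{l|ll|l}
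$O$ & \multicolumn{2}{c|}{$\Gamma=\gamma_k$} & $\Gamma=1$\\ \hline
$\Gamma_x+E\Gamma_xE$ & $1^{--}$ & $\omega,\ \rho$ & $0^{++}$\\
$(\Gamma_x+E\Gamma_xE)\gamma_5$ & $1^{++}$ & $f_1,\ a_1$ & $0^{-+}$\\
$\{E,\Gamma_x\}$ & $1^{--}$ & $\omega',\ \rho'$ & $0^{++}$\\
$\{E,\Gamma_x\}\gamma_5$ & $1^{+-}$ & $h_1,\ b_1$ & $0^{--}$
\end{tabular}
\end{center}
The quantum numbers follow from two facts. The operator $E$, like $H$, is a scalar under rotations and parity. Charge conjugation reverses the order of factors in $O$, changes the sign of $\gamma_k$, and leaves $\gamma_5$ and $E$ unchanged.

For $N_F=2$ and $\Gamma=\gamma_k$ the first two rows form the chiral representations $(0,0)+(0,0)+(1,0)+(0,1)$, and the last two form $(1/2,1/2)_a+(1/2,1/2)_b$. This is the 16-plet proposed in Ref.~\cite{G15}. Under our diagonal subgroup $h=g$ the singlet is $\omega$. The splitting into $f_1$ and a 15-plet used in Refs.~\cite{G14,GP} belongs to the subgroup $h=\sigma_3g\sigma_3$, where $\sigma_3$ acts on the label $\pm$.

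For baryons built from three fields $\Phi$, each Wick contraction contains three Kronecker symbols from (\ref{G}). It is invariant under independent rotations of the three quark lines, that is under $U(2N_F)\times U(2N_F)\times U(2N_F)$. Different contractions pair the indices differently, so for their sum we obtain invariance under the diagonal $U(2N_F)$.

\section{Implications}

The identities (\ref{G}) and (\ref{meson}) also hold at finite lattice spacing $a$. Let $D_{\rm ov}$ be the massless overlap operator \cite{Neuberger}, with eigenvalues $(1-e^{i\vartheta})/a$. The hermitian operator $H=i(D_{\rm ov}-D_{\rm ov}^\dagger)/2$ commutes with $D_{\rm ov}$ and anticommutes with $\gamma_5$. Take for $iS$ the usual propagator $D_{\rm ov}^{-1}-a/2$, restricted to $|H|>\Lambda$. It anticommutes with $\gamma_5$, commutes with $E$ and obeys $E^2S=S$, which is all that Sec.~\ref{hadrons} used.

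This restriction removes, besides the low modes, some modes near $\vartheta=\pi$. Their contribution to $S$ has norm $(a/2)|\cot(\vartheta/2)|\le a^2\Lambda/2$. The bound (\ref{upper}) acquires the factor $\ell(H)$, which is bounded independently of the volume whenever the overlap operator is local \cite{HJL}. A small quark mass $m$ changes the truncated continuum propagator by at most $m/\Lambda^2$ in norm, so the identities are approached smoothly in the chiral limit.

The symmetry also constrains the point operators used in Refs.~\cite{DGL,DGP}. Because $ESE=S$, the correlator of $\bar u\Gamma(Ed)$ with $(\bar dE)\Gamma u$ equals the point correlator (\ref{corr}). These two operators lie in different chiral representations. For example, any mass extracted from the point vector current in $(1,0)+(0,1)$ appears with the same amplitude in the $(1/2,1/2)$ sector. The table gives a further prediction, namely an exotic $0^{--}$ correlator equal to a $0^{-+}$ one.

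The point operators for $\rho$ and $b_1$ belong, however, to multiplets with different $\Gamma$. Equality of the masses fitted from them follows if the lowest mass in a channel is the same for point operators and for operators containing $E$. We have not proved this property, and no transfer matrix is known that would guarantee it in the truncated theory. The results above do not depend on it.

The lower bound has an interpretation in terms of 't~Hooft anomalies \cite{tHooft}. The anomaly polynomial of the chiral group is proportional to $N_c(\tr F_R^3-\tr F_L^3)$ and changes sign under $w$. It is therefore not the restriction of an invariant polynomial of $U(2N_F)$. Equation (\ref{lower}) counts how many modes must be discarded to evade this obstruction.

At temperature $T$ we may set $b=L_4=1/T$ in (\ref{lower}). If the number of removed modes per spatial volume tends to zero, and in particular if nothing is truncated, we find
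\begin{equation}
\ell\ge\frac{1-\delta}{5\pi T}
\end{equation}
in a large spatial volume. On the other hand, in a gauge field with a spectral gap $\lambda_0$, Sec.~\ref{exact} gives an exact symmetry of range at most $2/\lambda_0$ with no truncation at all. A chiralspin symmetry of the action of hot QCD must thus be nonlocal at least on the thermal scale. This does not exclude approximate degeneracies of particular correlators, such as those of Refs.~\cite{Rohr,Chiu}.

\section{Conclusions}

Our results can be summarized as follows.

1. The constant chiralspin generators do not define an exact symmetry for any truncation. After a hypercubic-invariant gauge average one of their triplets is still split by at least a factor of two.

2. Removal of the modes with $|\lambda|\le\Lambda$, $\Lambda>0$, gives an exact covariant $SU(2N_F)$ symmetry of the massless action and measure in every gauge field. It contains the ordinary chiral group and has a range at most $2/\Lambda$.

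3. In every gauge field, a linear symmetry of range $\ell$ that exchanges the chiralities requires at large volume the removal of at least of order $N_cV/\ell^4$ modes. This remains true for any relative error $\delta<1$ in the sense of (\ref{approx}). For free quarks the upper and lower bounds agree up to a constant factor.

4. The generators can decay as $e^{-\omega(r)}$ for all gauge fields exactly when $\int^\infty dr\,\omega(r)/r^2$ is finite.

5. Connected correlators of the quasi-local meson operators have an exact $SU(2N_F)\times SU(2N_F)$ symmetry. For two flavors the $J=1$ multiplet consists of $\rho,\rho',\omega,\omega',a_1,b_1,h_1$ and $f_1$.

\end{document}
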